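\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\cE}{\mathcal E}\newcommand{\fc}{\mathfrak c}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\sgn}{sgn}

\title[Dimensions under the Gelfand measure]{Pfaffians and Gaussian limits of dimensions\\ under the Gelfand measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gelfand measure chooses an irreducible representation $\lambda$ of the symmetric group $S_n$ with probability proportional to its dimension. It is the law of the shape of a uniformly random standard Young tableau, or of a random involution. We solve the Vershik-Kerov problem on typical dimensions for this measure, including the fluctuations: $\log\dim\lambda$ equals $\frac12\log n!-\fc\sqrt n$, with an explicit constant $\fc$, plus an asymptotically Gaussian term of exact order $n^{1/4}$.

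In Part~I we express all correlations of the Poissonized measure as Pfaffians of one scalar function, which we estimate uniformly up to the edges of the diagram. In Part~II we deduce that the short hooks have Gaussian fluctuations and that the long hooks hardly fluctuate at all. In Part~III we compute the mean, show that the variance does not degenerate, and prove the limit theorem. The passage to fixed $n$ rests on a general lemma proved in an appendix.
\end{abstract}

\maketitle

\part*{Introduction}

This paper is concerned with the dimension of a typical irreducible representation of $S_n$. Vershik and Kerov (\cite{VK}) showed that under the Plancherel measure, which weights a partition $\lambda$ of $n$ by $(\dim\lambda)^2$, the difference $\frac12\log n!-\log\dim\lambda$ has order $\sqrt n$. They conjectured that its ratio to $\sqrt n$ converges in probability. This was proved by Bufetov (\cite{Buf}), the constant was made explicit by Schachinger (\cite{Sch}), and Mkrtchyan (\cite{Mk}) obtained the corresponding law of large numbers for Schur-Weyl measures. All these measures become determinantal after Poissonization.

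We treat the \emph{Gelfand measure}
\[
\GG_n(\lambda)=\frac{\dim\lambda}{I_n},\qquad I_n=\sum_{|\lambda|=n}\dim\lambda ,
\]
which is the image of the uniform measure on involutions under the Robinson-Schensted map. Here the longest rows were described by Baik and Rains (\cite{BR}), and the fluctuations of the shape by M\'eliot (\cite{Mel}). Neither result controls $\dim\lambda$ on the scale $e^{\sqrt n}$, which depends on the fine structure of the whole boundary of the diagram. To our knowledge the literature contains neither the term of order $\sqrt n$ nor the fluctuations. We determine both. Put
\begin{equation}\label{eq:Ctheta}
C_\theta(r)=1-\frac2\pi\int_0^\theta\frac{\sin r\varphi}{\sin\varphi}\,d\varphi,\qquad
\kappa_\theta(h)=\frac{C_\theta(h-1)C_\theta(h+1)-C_\theta(h)^2}4
\end{equation}
and
\begin{equation}\label{eq:const}
\gamma_h=-2\int_0^\pi\kappa_\theta(h)\sin\theta\,d\theta,\qquad
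\fc=\frac4{\pi^2}\log2\pi+\sum_{h\ge2}\gamma_h\log h .
\end{equation}
We will see that $\gamma_h=O(h^{-2})$. Our main result is Theorem~\ref{thm:main}:
\begin{itemize}
\item[$\bullet$] There is a constant $V>0$ such that under $\GG_n$, as $n\to\infty$,
\[
\frac{\log\dim\lambda-\frac12\log n!+\fc\sqrt n}{n^{1/4}}\;\longrightarrow\;\mathcal N(0,V)
\]
in distribution, and the first two moments converge as well.
\end{itemize}
A reader who accepts the estimates of Section~\ref{sec:est} can go directly to Part~II.

\medskip
{\bf Part I: Correlations of the Poissonized measure.}
It is known from work of Rains (\cite{Ra}, see also \cite{Fer} and \cite{FNR}) that the Poissonized Gelfand measure is a Pfaffian point process. We use a different set of observables, the \emph{spins} $\sigma_x=\pm1$ that record the parities of the lengths of the diagonals of $\lambda$. Their correlations solve a linear differential equation, which gives a short proof of the following (Theorem~\ref{thm:pf}):
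\begin{itemize}
\item[$\bullet$] The expectation of a product of an even number of spins is the Pfaffian of the two-point function $C(x,y)=\EE\,\sigma_x\sigma_y$.
\end{itemize}
This use of spins is borrowed from the theory of annihilating random walks (\cite{GPTZ}). We analyze $C(x,y)$ by the double contour method of \cite{Ok}. Its local limit is the function $C_\theta$ in~\eqref{eq:Ctheta}. In contrast to the Plancherel kernel of \cite{BOO}, it decays more and more slowly towards the edges of the diagram. We show that its differences are smaller by exactly the compensating factor.

\medskip
{\bf Part II: Cumulants of hook-length sums.}
A sum over the hooks of $\lambda$ is a quadratic function of the associated particle configuration. For $\log\dim\lambda$ this observation underlies \cite{LoSh} and \cite{VK}, and a generating function version for all hook-length moments is given in \cite[Section~13]{CMZ}. The interaction is logarithmic, so it does not decay. We cut it at a length $L$ and prove (Propositions~\ref{prop:short} and~\ref{prop:long}):
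\begin{itemize}
\item[$\bullet$] Up to powers of $\log n$, the $r$-th cumulant of the short-range part is $O(L^r\sqrt n)$, and the variance of the long-range part is $O(\sqrt n/L)$.
\end{itemize}
The use of cumulants for such limit theorems goes back, in random matrix theory, to Costin and Lebowitz (\cite{CL}).

\medskip
{\bf Part III: The limit law of the dimension.}
We compute the mean with an error smaller than $n^{1/4}$. The positivity of $V$ comes from an exact formula for the covariance of any statistic with the number of corners of $\lambda$. Besides the main theorem we obtain (Theorem~\ref{thm:hooks}):
\begin{itemize}
\item[$\bullet$] The number of hooks of length $h$ is asymptotic to $(8/\pi^2+\gamma_h)\sqrt n$, and these numbers have jointly Gaussian fluctuations on the scale $n^{1/4}$.
\end{itemize}

\medskip
{\bf Notation.} The Poissonization parameter $t$, which corresponds to $\sqrt n$, is large in all estimates. We write $A\lesssim B$ for $A=O(B)$ and $A\prec B$ for $A=O((\log t)^KB)$ with some constant $K$. The constants may depend on the order of a moment or cumulant. A quantity is \emph{negligible} if it is $O(t^{-K})$ for every $K$. The letter $c$ denotes positive absolute constants, and $\delta>0$ is a fixed, sufficiently small absolute constant.

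\part*{Part I: Correlations of the Poissonized measure}

Section~\ref{sec:spins} reduces all correlations to a two-point function. This function is written as a contour integral in Section~\ref{sec:contour} and estimated in Section~\ref{sec:est}.

\section{Spins and Pfaffians}\label{sec:spins}

Let $H_\lambda$ be the product of the hook lengths of $\lambda$, so that $\dim\lambda=|\lambda|!/H_\lambda$. Since $\sum I_nt^n/n!=e^{t+t^2/2}$, the formula
\[
\PP_t(\lambda)=e^{-t-t^2/2}\,t^{|\lambda|}/H_\lambda\qquad(t>0)
\]
defines a probability measure on all partitions. We write $\EE_t$ for its expectation. Conditioning on $|\lambda|=n$ gives $\GG_n$, and $\Var|\lambda|=2t^2+t$. If $\lambda\nearrow\Lambda$ means that $\Lambda$ is obtained from $\lambda$ by adding a box, the branching rules read
\begin{equation}\label{eq:branch}
\sum_{\Lambda:\,\lambda\nearrow\Lambda}\PP_t(\Lambda)=t\,\PP_t(\lambda),\qquad
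\sum_{\mu:\,\mu\nearrow\lambda}\PP_t(\mu)=\frac{|\lambda|}t\,\PP_t(\lambda).
\end{equation}

We place particles at the integers $\lambda_i-i$ $(i\ge1)$ and let $\eta_x\in\{0,1\}$ be the number of particles at $x$. A hook of length $h$ corresponds to a particle at $x+h$ together with a hole at $x$. Hence the number of such hooks is
\begin{equation}\label{eq:Nh}
N_h=\sum_{x\in\ZZ}\eta_{x+h}(1-\eta_x).
\end{equation}
The \emph{spin} at $x$ is $\sigma_x=(-1)^{\#\{i\,:\,\lambda_i-i\ge x\}}$, so that $\sigma_x\sigma_{x+1}=1-2\eta_x$. The empty partition has spins $\sigma^0_x=1$ for $x\ge0$ and $\sigma_x^0=(-1)^x$ for $x\le0$. For $x\le y$ we put $C(x,y)=\EE_t\,\sigma_x\sigma_y$. The Bessel functions $J_k=J_k(2t)$ are defined by $e^{t(z-1/z)}=\sum J_kz^k$.

\begin{Thm}\label{thm:pf}
For $m$ even and $x_1\le\dots\le x_m$ we have
\[
\EE_t\,\sigma_{x_1}\cdots\sigma_{x_m}=\Pf\bigl(C(x_a,x_b)\bigr)_{a<b},
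\]
and for $x<y$ we have
\begin{equation}\label{eq:Csum}
C(x,y)=\sum_{i,j\in\ZZ}J_{x-i}\,J_{y-j}\,\sgn(j-i)\,\sigma_i^0\sigma^0_j .
\end{equation}
In particular, $\EE_t\,\sigma_{x_1}\cdots\sigma_{x_m}$ is an entire function of $t$ which is $O\bigl((1+|t|)^me^{2m|\Im t|}\bigr)$ uniformly in the $x_a$.
\end{Thm}

\begin{proof}
By~\eqref{eq:branch} we have $\partial_t\PP_t(\lambda)=\sum_{\mu\nearrow\lambda}\PP_t(\mu)-\sum_{\lambda\nearrow\Lambda}\PP_t(\Lambda)-\PP_t(\lambda)$. A diagram has one more addable than removable box, so for bounded $F$
\[
\partial_t\EE_tF=\EE_t\Bigl[\sum_{\lambda\nearrow\Lambda}\bigl(F(\Lambda)-F(\lambda)\bigr)-\sum_{\mu\nearrow\lambda}\bigl(F(\mu)-F(\lambda)\bigr)\Bigr].
\]
Adding or removing a box of content $x$ reverses $\sigma_x$ and no other spin. The number of addable minus the number of removable boxes of content $x$ is $\eta_{x-1}-\eta_x=\sigma_x(\sigma_{x+1}-\sigma_{x-1})/2$. For $\sigma_A=\prod_{x\in A}\sigma_x$ we obtain
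\[
\partial_t\EE_t\,\sigma_A=\sum_{x\in A}\EE_t\,\sigma_{A\smallsetminus\{x\}}\,(\sigma_{x-1}-\sigma_{x+1}).
\]
If $A$ contains both $x$ and $x+1$, the two terms in which one of these points moves onto the other cancel. Let $u$ be the antisymmetric function on $\ZZ^m$ that equals $\EE_t\,\sigma_{x_1}\cdots\sigma_{x_m}$ on strictly increasing tuples. It then satisfies
\[
\partial_tu=\sum_{a=1}^m(T_a^{-1}-T_a)\,u ,
\]
where $T_a$ raises the $a$-th argument by one. The operator on the right is bounded on $\ell^\infty(\ZZ^m)$, so bounded solutions are unique. Hence $u$ is obtained from its initial value by convolution with $(J_k)$ in each variable. That initial value is $\Pf(\sgn(i_b-i_a)\sigma^0_{i_a}\sigma^0_{i_b})$, and both formulas follow for distinct points. If $x_a=x_{a+1}$, deleting these two points changes neither side.

The last claim follows from the standard bound $|J_k(2t)|\le\min(1,|t|^{|k|}/|k|!)\,e^{2|\Im t|}$.
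\end{proof}

Set $M=\lceil2t+t^{1/3}\log^2t\rceil$ and $W=\{-M,\dots,M-1\}$.

\begin{Cor}\label{cor:window}
Outside an event of negligible probability, $\lambda$ has at most $M$ rows and at most $M$ columns.
\end{Cor}

\begin{proof}
The function $\sgn(j-i)$ is a stationary solution of the above equation, and it agrees with the initial value for $i,j\ge0$. So for $x\ge M$ we get $2\EE_t\eta_x=1-C(x,x+1)\lesssim t\sum_{k>x}|J_k|$. Cauchy's estimate on the circle $\log|z|=t^{-1/3}$ gives $|J_k|\lesssim\exp(-(k-2t)t^{-1/3})$. Now sum over $x\ge M$, and use that $\PP_t$ is invariant under transposition.
\end{proof}

For such $\lambda$ all hooks come from pairs of points of $W$, and $\sum_{x\in W}\eta_x=M$. The moments of $|\lambda|$ are polynomials in $t$. We may therefore restrict all sums like~\eqref{eq:Nh} to $W$ at the cost of negligible errors, and we do so without further comment.

\section{A contour integral for the two-point function}\label{sec:contour}

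Fix a small absolute constant $\beta>0$. For $0<\theta<\pi$ let $\Gamma_\theta$ be the contour
\[
z=\exp\bigl(\beta(|\varphi|-\theta)+i\varphi\bigr),\qquad-\pi\le\varphi\le\pi .
\]
It encloses $0$ and $-1$, but not $1$. Put $E_x(z)=e^{t(z-1/z)}z^{-x}$.

\begin{Prop}\label{prop:contour}
Let $\theta,\theta'\in(0,\pi)$ and $\zeta=\exp\frac12\bigl(\beta(\theta'-\theta)+i(\theta+\theta')\bigr)$. For all $x\le y$ we have $C(x,y)=R(x,y)+B(x,y)$, where
\begin{align*}
R(x,y)&=\frac1{(2\pi i)^2}\int_{\Gamma_\theta}\int_{\Gamma_{\theta'}}
\frac{4(w-z)\,E_x(z)E_y(w)}{(1-z^2)(1-w^2)(1-zw)}\,dw\,dz,\\
B(x,y)&=\frac4\pi\,\Im\int_0^\zeta\frac{z^{y-x}\,dz}{1-z^2}.
\end{align*}
If $\theta=\theta'$, then $B(x,y)=C_\theta(y-x)$.
\end{Prop}

\begin{proof}
In~\eqref{eq:Csum} we write $J_{x-i}=\oint E_x(z)z^{i}\,\frac{dz}{2\pi iz}$, and similarly for $J_{y-j}$. The sums of $\sgn(j-i)\sigma_i^0\sigma_j^0z^iw^j$ over the four regions $i,j\ge0$, \ $i,j<0$, \ $i<0\le j$ and $j<0\le i$ are
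\begin{equation}\label{eq:four}
\begin{gathered}
\frac{w-z}{(1-zw)(1-z)(1-w)},\qquad\frac{w-z}{(1-zw)(1+z)(1+w)},\\
\frac{-1}{(1+z)(1-w)},\qquad\frac1{(1-z)(1+w)} .
\end{gathered}
\end{equation}
Here a variable runs over a small circle if its exponent is non-negative, and over a large circle otherwise. We move first $z$ to $\Gamma_\theta$ and then $w$ to $\Gamma_{\theta'}$. No pole at $\pm1$ is crossed, and the four double integrals add up to $R(x,y)$.

The pole $w=1/z$ is crossed in the first term if $|\arg z|>\arg\zeta$, and in the second term if $|\arg z|<\arg\zeta$. With $r=y-x$ the residues contribute
\[
-\int_{|\arg z|>\arg\zeta}\Bigl(1+\frac{2z}{1-z}\Bigr)\frac{z^r\,dz}{2\pi iz}
\;-\int_{|\arg z|<\arg\zeta}\Bigl(1-\frac{2z}{1+z}\Bigr)\frac{z^r\,dz}{2\pi iz},
\]
along the two arcs of $\Gamma_\theta$ with end-points $\zeta$ and $\bar\zeta$. The summands $1$ together give $-1$ if $r=0$, and $0$ otherwise. In the other summands we deform the arcs to broken lines through $0$ and obtain $B(x,y)$. For $r=0$ the sum~\eqref{eq:Csum} vanishes while $C(x,x)=1$, so the formula holds in this case too.

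For $\theta=\theta'$ the function $B$ has $\theta$-derivative $-\frac2\pi\sin r\theta/\sin\theta$ and tends to $1$ as $\theta\to0$.
\end{proof}

For real $\xi\in[-M,M]$ we let $\theta_\xi$ be the angle in $[\theta_*,\pi-\theta_*]$, where $\theta_*=t^{-1/3}/\log^2t$, for which $2t\cos\theta_\xi$ is closest to $\xi$. Thus $\xi=2t\cos\theta_\xi$ outside a set of measure $\prec t^{1/3}$. We put
\[
\rho_\xi=\sin\theta_\xi,\qquad\omega_\xi=(t\rho_\xi)^{-1/2},\qquad g_\xi=t^{-1/2}\rho_\xi^{-1},
\]
and $\ve_\xi=1$ for $\xi\ge0$, \ $\ve_\xi=-1$ for $\xi<0$. Then $\omega_\xi\prec\rho_\xi$, and the sum of $g_x^2$ over $W$ and the integral of $g_\xi^2$ over $[-M,M]$ are both $\prec1$. We will often use that
\begin{equation}\label{eq:cos}
|\cos\alpha-\cos\alpha'|\asymp|\alpha-\alpha'|\,(\sin\alpha+|\alpha-\alpha'|)\qquad(\alpha,\alpha'\in[0,\pi]).
\end{equation}

\begin{Lemma}\label{le:contour}
Let $\theta=\theta_\xi$, \ $z\in\Gamma_\theta$ and $p=|\arg z|-\theta$. Then
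\[
|E_\xi(z)|\lesssim e^{-cp^2/\omega_\xi^2},\qquad
\rho_\xi\lesssim|1-z^2|\lesssim\rho_\xi+|p|,\qquad|z^{-1}-\ve_\xi|\lesssim\rho_\xi+|p| .
\]
If moreover $w\in\Gamma_{\theta'}$, \ $q=|\arg w|-\theta'$ and $\Delta=\theta-\theta'$, then
\[
|1-zw|\gtrsim|p+\Delta/2|+|q-\Delta/2| .
\]
\end{Lemma}

\begin{proof}
With $z=e^{s+i\varphi}$ and $s=\beta p$ we have
\[
\log|E_\xi(z)|=2ts(\cos\varphi-\cos\theta)+2t(\sinh s-s)\cos\varphi-(\xi-2t\cos\theta)s .
\]
By~\eqref{eq:cos} the first term is at most $-c\beta tp^2(\rho_\xi+|p|)$. For small $\beta$ it absorbs the second term, which is $O(\beta^3t|p|^3)$. The third term vanishes unless $\theta$ is $\theta_*$ or $\pi-\theta_*$. If $\theta=\theta_*$, then $0\le\xi-2t\cos\theta\lesssim1/\theta_*$ and $s\ge-\beta\theta_*$, so the term is bounded above. The other case is symmetric.

The bounds for $1-z^2$ and $z^{-1}-\ve_\xi$ are read off from the formula for $\log z$. Finally, $\log|zw|=\beta(p+q)$, and the distance of $\arg(zw)$ from $2\pi\ZZ$ is at least $|p-q+\Delta|$.
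\end{proof}

\section{Estimates for the two-point function}\label{sec:est}

We write $\kappa(x,y)=\Cov(\eta_x,\eta_y)$. Let $D_x$ be the difference operator $f(x)\mapsto f(x+1)-\ve f(x)$, where $\ve=\ve_x$ unless stated otherwise. For $x<y$, and for any choice of the signs $\ve$, Theorem~\ref{thm:pf} gives
\begin{equation}\label{eq:covdet}
\kappa(x,y)=-\tfrac14\det\bigl(C(x+a,y+b)\bigr)=-\tfrac14\det\bigl(D_x^aD_y^bC(x,y)\bigr).
\end{equation}
Here and below $a,b\in\{0,1\}$. Our basic majorant is
\[
k(x,y)=\frac1{1+|x-y|}+g_xg_y .
\]

\begin{Prop}\label{prop:decay}
For $x<y$ in $W$ we have
\[
\rho_x^{1/2-a}\rho_y^{1/2-b}\,D_x^aD_y^bC(x,y)\prec k(x,y).
\]
Moreover, uniformly in $\theta\in(0,\pi)$ and with $\ve=\pm1$ such that $\ve\cos\theta\ge0$,
\begin{equation}\label{eq:limdecay}
(\sin\theta)^{1-a-b}\,D_x^aD_y^bC_\theta(y-x)\lesssim\frac1{y-x}.
\end{equation}
In particular $\kappa(x,y)\prec k(x,y)^2$ and $\kappa_\theta(h)\lesssim h^{-2}$.
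\end{Prop}

\begin{proof}
We use Proposition~\ref{prop:contour} with $\theta=\theta_x$ and $\theta'=\theta_y$ for all four values $C(x+a,y+b)$. Put $\Delta=\theta-\theta'\ge0$ and $r=y-x$.

The differences multiply the integrand of $R$ by $(z^{-1}-\ve_x)^a(w^{-1}-\ve_y)^b$. By Lemma~\ref{le:contour} we may restrict to $|p|\le\omega_x\log t$ and $|q|\le\omega_y\log t$. The integral of $1/|1-zw|$ over this region is $\prec\omega_x\omega_y/(\Delta+\omega_x+\omega_y)$. The identity $(w-z)^2=(1-zw)^2-(1-z^2)(1-w^2)$ shows that $|w-z|\prec|1-zw|+\sqrt{\rho_x\rho_y}$ there. Consequently
\begin{equation}\label{eq:Rbound}
\rho_x^{1/2-a}\rho_y^{1/2-b}\,D_x^aD_y^bR\;\prec\;g_xg_y+\frac{\omega_x\omega_y}{\Delta+\omega_x+\omega_y}.
\end{equation}
If $\Delta\ge\frac12\max(\rho_x,\rho_y)$, the last term is at most $2g_xg_y$. Otherwise $\rho_x\asymp\rho_y$, and~\eqref{eq:cos} gives $r\prec t\rho_x\Delta+t^{1/3}\prec t\rho_x(\Delta+\omega_x)$. So in that case the last term is $\prec1/r$.

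We turn to $B$, whose integrand is multiplied by $(z^{-1}-\ve_x)^a(z-\ve_y)^b$. Since $|\zeta|=e^{-\beta\Delta/2}$, the result is negligible unless $r\Delta\le\log^2t$. As $r\gtrsim t\Delta\max(\rho_x,\rho_y)$, we may assume that $\Delta\prec\min(\omega_x,\omega_y)$. Then $\rho_y$ and $\sin\arg\zeta$ agree with $\rho=\rho_x$ up to powers of $\log t$. Integrating along the ray to $\zeta$ we find
\[
D_x^aD_y^bB\prec\int_0^1s^{r-a}(1-s+\rho)^{a+b-1}\,ds .
\]
This is $O(\rho^{a+b-1}/r)$, as required, except when $a=b=1$, \ $r<1/\rho$ and $\rho$ is small. In that case $\ve_x=\ve_y=\ve$, and the integrand $-\ve z^{r-1}(1-\ve z)/(1+\ve z)$ is real on the real axis. So we need only integrate over the circular arc from $\ve|\zeta|$ to $\zeta$. This gives the bound $\rho^2\le\rho/r$.

The same argument with $\Delta=0$ involves no logarithms and proves~\eqref{eq:limdecay}.
\end{proof}

Next we compare $C$ with its local limit, first at distances well below $1/\omega$ and then at distances near $\sqrt t$.

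\begin{Prop}\label{prop:local}
Let $\xi\in[-M,M]$, and let $\theta,\rho,\omega,\ve$ be the quantities attached to $\xi$. Suppose that $x$ and $y\ge x+a$ lie within distance $r$ of $\xi$, where $1\le r\le t^{-\delta}/\omega$. Then, with the sign $\ve$ in both difference operators,
\[
D_x^aD_y^b\bigl(C(x,y)-C_\theta(y-x)\bigr)\prec\rho^{a+b}\,\frac{1+\rho r}{t\rho^3}.
\]
\end{Prop}

\begin{proof}
We take both contours equal to $\Gamma_\theta$, so the left hand side is $D_x^aD_y^bR$. The factors $z^{\xi-x}$ and $w^{\xi-y}$ are absorbed by the Gaussian bound of Lemma~\ref{le:contour}. So we may again restrict to $|p|,|q|\le\omega\log t$. If $t\rho^3\le\log^{10}t$, the argument for~\eqref{eq:Rbound} already gives the claim.

Otherwise the domain consists of four small squares, with $z$ and $w$ near $e^{\pm i\theta}$. On the two squares with $z$ near $w$ we have $|w-z|\lesssim|1-zw|$. Their contribution is $\prec\rho^{a+b}\omega^2/\rho^2$, and $\omega^2/\rho^2=1/(t\rho^3)$.

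On the square where $z=e^{i\theta+(\beta+i)p}$ and $w=e^{-i\theta+(\beta-i)q}$, we write the integrand as $f(p,q)/((\beta+i)p+(\beta-i)q)$. Its absolute value has integral $\prec\rho^{a+b}\omega/\rho$. The denominator is odd, so only the odd part of $f$ contributes. The function $\log E_\xi$ has critical points at $e^{\pm i\theta}$ and third derivative $O(t)$. All other factors of $f$ have logarithmic derivatives $O(r+1/\rho)$. Hence
\[
\frac{f(-p,-q)}{f(p,q)}-1\prec t\omega^3+\omega(r+1/\rho)\lesssim(1+\rho r)\frac\omega\rho ,
\]
which gives the claim. The fourth square is the complex conjugate of this one.
\end{proof}

\begin{Prop}\label{prop:middle}
Let $\rho_\xi\ge t^{-2\delta}$, \ $x=\lfloor\xi\rfloor$ and $t^{1/2-2\delta}\le h\le t^{1/2+\delta}$. Then both $\kappa(x,x+h)$ and $\kappa_{\theta_\xi}(h)$ are equal to $-(\pi h)^{-2}\bigl(1+O(t^{-1/4})\bigr)$.
\end{Prop}

\begin{proof}
Put $y=x+h$, \ $\theta=\theta_\xi$ and $\rho=\rho_\xi$. We write $O^*(A)$ for $O(t^{K\delta}A)$ with an absolute constant $K$. The recursion $kJ_k=t(J_{k-1}+J_{k+1})$ and~\eqref{eq:Csum} give
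\[
(x-y)\,C(x,y)=C^*(x,y)+t\,(T_x+T_x^{-1}-T_y-T_y^{-1})\,C(x,y),
\]
where $C^*$ is the sum~\eqref{eq:Csum} with an additional factor $i-j$.

This factor amounts to applying $z\partial_z-w\partial_w$ to the functions~\eqref{eq:four}. The pole along $zw=1$ remains simple, and the other poles are at distance $\gtrsim\rho$ from $\Gamma_{\theta_x}$ and $\Gamma_{\theta_y}$. We deform the contours as before. The double integrals are $O^*(t^{-1/2})$ by Lemma~\ref{le:contour}, and the residue terms, integrated along the rays, are $O^*(1/h)$. Thus $C^*(x,y)=O^*(t^{-1/2})$.

The second term multiplies the integrand of $R$ by $(w-z)(1-zw)/(zw)$ and annihilates $B$. It is therefore equal to
\[
t\,(m_{x+1}m_{y-1}-2m_xm_y+m_{x-1}m_{y+1}),\qquad m_x=\frac1{2\pi i}\int_{\Gamma_{\theta_x}}\frac{2E_x(z)\,dz}{1-z^2}.
\]
Laplace's method at $e^{\pm i\theta_x}$ gives $m_{x+j}=\Re(A_xe^{-ij\theta})+O^*(1/t)$ for bounded $j$, with $|A_x|=(\pi t\rho^3)^{-1/2}$. The same holds for $y$, because $\theta_y-\theta=O^*(t^{-1/2})$. So the second term is $-2t\rho^2\,\Re(A_x\bar A_y)+O^*(t^{-1/2})$. Applying this to the pairs $(x+a,y+b)$, and putting $\psi=\arg(A_x\bar A_y)$, we get
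\[
C(x+a,y+b)=\frac{2\cos(\psi+(b-a)\theta)}{\pi h\rho}+O^*(1/t).
\]
An integration by parts in $B$ gives the same formula for $C_\theta(h+b-a)$, with $\psi=h\theta$. The matrix of cosines has determinant $\rho^2$, so the claim follows from~\eqref{eq:covdet} if $\delta$ is small.
\end{proof}

\part*{Part II: Cumulants of hook-length sums}

The statistic that we have to study is
\[
S_t=\sum_{h\ge1}N_h\log\frac ht=-\log\PP_t(\lambda)-t-\frac{t^2}2 .
\]
For an integer $L\ge1$ we decompose it as
\begin{equation}\label{eq:split}
S_t=S_{t,L}-Y_L,\qquad S_{t,L}=\sum_{h\ge1}N_h\log\frac{\max(h,L)}t,\qquad Y_L=\sum_{h\le L}N_h\log\frac Lh .
\end{equation}
The two pieces are treated in Sections~\ref{sec:short} and~\ref{sec:long}, using the bounds of Section~\ref{sec:cum}.

\section{Cumulants of the occupation numbers}\label{sec:cum}

Let $\kappa(x_1,\dots,x_s)$ be the joint cumulant of $\eta_{x_1},\dots,\eta_{x_s}$, where the points lie in $W$ and need not be distinct. The number of particles in $W$ is constant outside an event of negligible probability. So for $s\ge2$ we have the \emph{sum rule}
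\begin{equation}\label{eq:sumrule}
\sum_{x_1\in W}\kappa(x_1,\dots,x_s)\quad\text{is negligible.}
\end{equation}

\begin{Prop}\label{prop:cluster}
For fixed $s$, for $x_1\in W$ and for $1\le R\le2M$ we have
\begin{equation}\label{eq:cluster}
\sum_{x_2,\dots,x_s}|\kappa(x_1,\dots,x_s)|\prec1,\qquad
\sum_{\operatorname{diam}(y_1,\dots,y_s)\ge R}|\kappa(y_1,\dots,y_s)|\prec\frac tR .
\end{equation}
\end{Prop}

\begin{proof}
Suppose first that the points are distinct and that $s\ge2$. By Theorem~\ref{thm:pf} the moments of the variables $1-2\eta_{x_i}=\sigma_{x_i}\sigma_{x_i+1}$ are Pfaffians made of $2\times2$ blocks. A change of basis of determinant one at each point preserves these Pfaffians, and turns the off-diagonal blocks into the matrices estimated in Proposition~\ref{prop:decay}. Expand the Pfaffian over perfect matchings. A matching decomposes the points into cycles, and its term, including the sign, is a product over these cycles. The cumulant is thus the sum of the terms with a single cycle. Therefore
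\[
\kappa(x_1,\dots,x_s)\prec\sum_{\tau\ \text{an $s$-cycle}}\ \prod_{i=1}^sk(x_i,x_{\tau(i)}).
\]
The matrix $k$ has operator norm $\prec1$ on $\ell^2(W)$, and the diagonal entries of $k^s$ are at most $\|k\|^s$. This gives the first bound. A cycle of diameter at least $R$ has two steps of length at least $R/s$. The restriction of $k$ to $|x-y|\ge R/s$ has squared Hilbert-Schmidt norm $\prec t/R$, and this gives the second bound.

To allow repetitions, put $b_x=e^{a_x}-1$. Then
\[
\EE_t\exp\Bigl(\sum a_x\eta_x\Bigr)=\EE_t\prod_x(1+b_x\eta_x)=\sum_{\{A_1,A_2,\dots\}}\ \prod_j\Bigl(\kappa(A_j)\prod_{x\in A_j}b_x\Bigr),
\]
summed over families of disjoint non-empty subsets of $W$. The logarithm of such a sum involves only families that are connected by overlaps. So a cumulant of order $s$ is a bounded linear combination of products $\kappa(A_1)\cdots\kappa(A_m)$ with $m\le s$, where the $A_j$ form a connected family with union $\{x_1,\dots,x_s\}$. We order the sets so that each meets an earlier one. As $A_1$ we take a set containing $x_1$ for the first bound, and a set of diameter at least $R/s$ for the second. Summing over $A_m,A_{m-1},\dots,A_1$ in turn, we obtain~\eqref{eq:cluster} from the case of distinct points.
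\end{proof}

\section{Short hooks}\label{sec:short}

We need the formula of Leonov and Shiryaev (\cite{LS}; a short proof is in \cite[Section~11]{CMZ}). Suppose that finitely many random variables are divided into groups. Then the joint cumulant of the products over the groups is the sum, over all partitions of the variables whose blocks connect all the groups, of the product of the cumulants of the blocks.

\begin{Prop}\label{prop:short}
Let $T$ be large and let $Y=\sum_{h\le L}a_hN_h$, where $L\le T^{1/50}$ and $|a_h|\le\log T$. Then for $T\le t\le2T$:
\begin{itemize}
\item[(i)] for fixed $r$, the $r$-th cumulant of $Y$ is $\prec tL^r$;
\item[(ii)] there is a number $V_Y$ independent of $t$ such that $t^{-1}\Var Y-V_Y\prec T^{-3/50}$;
\item[(iii)] $\Cov(Y,|\lambda|)\prec tL$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $\chi_{h,x}=\eta_{x+h}(1-\eta_x)$. For (i), fix $h_1,\dots,h_r$ and expand the joint cumulant of the $\chi_{h_j,x_j}$ by the above formula. In each term, order the blocks so that each involves an index $j$ that has occurred before. Then sum over the new positions $x_j$ block by block, starting from the last. By the first bound in~\eqref{eq:cluster} the sum over all positions but one is $\prec1$.

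For (ii) we have to sum $a_ha_{h'}\Cov(\chi_{h,x},\chi_{h',x'})$. Let $R=T^{1/10}$. If $|x-x'|>R$, then every term in the expansion has a block of diameter at least $R/2$. By the second bound in~\eqref{eq:cluster} these pairs contribute $\prec tL^2/R$. There are $O(T^{4/5})$ points $x$ with $\rho_x<T^{-1/10}$, and the remaining pairs with such an $x$ contribute $\prec T^{4/5}RL^2$.

In all other cases the covariance is a polynomial in values of $C$ at points within distance $3R$ of any $\xi\in[x,x+1]$. By Proposition~\ref{prop:local} we may replace $C$ by $C_{\theta_\xi}$, with an error $\prec T^{-3/5}$ in each covariance. After summing over $h$, $h'$ and $|x'-x|\le R$ we obtain a function $F(\theta_\xi)\prec RL^2$, where $F$ does not depend on $t$. Hence
\[
\Var Y-2t\int_0^\pi F(\theta)\sin\theta\,d\theta\;\prec\;T^{9/10}L^2 .
\]

For (iii) we use that $|\lambda|=\sum_{z\in W}z\eta_z+\text{const}$ on the event of Corollary~\ref{cor:window}. The covariance of $\chi_{h,x}$ and $\eta_z$ is a combination of $\kappa(x,z)$, $\kappa(x+h,z)$ and $\kappa(x,x+h,z)$, with bounded coefficients independent of $z$. By~\eqref{eq:sumrule} the factor $z$ can be replaced by $z-x$ or $z-x-h$, which is bounded by the diameter of the cumulant concerned. Summing the second bound in~\eqref{eq:cluster} over dyadic $R$, we get $\Cov(N_h,|\lambda|)\prec t$.
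\end{proof}

\section{Long hooks}\label{sec:long}

Let $v(r)=\log(\max(|r|,L)/t)$. For a profile $q:W\to[0,1]$, extended by $1$ to the left and by $0$ to the right, we define
\[
\cE(q)=\sum_{x>y}v(x-y)\,q_x(1-q_y)+\frac{v(0)}2\sum_xq_x(1-q_x).
\]
Then $S_{t,L}=\cE(\eta)$, and
\begin{equation}\label{eq:expand}
\cE(q+f)=\cE(q)+\sum_x\phi^q_xf_x-\frac12\sum_{x,y}v(x-y)f_xf_y,
\end{equation}
where $\phi^q_x=\frac12v(0)+\sum_yv(x-y)(\mathbf 1_{y<x}-q_y)$.

We use two profiles. One is the mean $\bar p_x=\EE_t\eta_x$. The other is the limit shape $p_x=\int_x^{x+1}P(s)\,ds$, where $P(s)=\operatorname{Prob}(tA>s)$ and $A=2\cos\alpha$ with $\alpha$ uniform in $[0,\pi]$. We write $\|f\|_{TV}$ for the total variation of $f$ on $W$.

\begin{Lemma}\label{le:phi}
We have $\sum_x|\bar p_x-p_x|\prec1$. For $L\le t^{1/3}$, the quantities $\max|\phi^p_x|$, $\|\phi^p\|_{TV}$ and $\|\phi^{\bar p}\|_{TV}$ are all $\prec L$.
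\end{Lemma}

\begin{proof}
Proposition~\ref{prop:local} with $x=y$ and $(a,b)=(0,1)$ gives $\bar p_x-\theta_\xi/\pi\prec g_\xi^2$ for $\xi\in[x,x+1]$. Moreover $\theta_\xi/\pi=P(\xi)$ except on a set of measure $\prec t^{1/3}$, where they differ by at most $\theta_*$. This proves the first claim.

With $U$ uniform in $[0,1]$ and independent of $A$ we have
\[
\phi^p_{x+1}-\phi^p_x=\sum_yv(x-y)(p_y-p_{y+1})=\EE\,v(x-\lfloor tA-U\rfloor).
\]
Replacing this by $\int_x^{x+1}\EE\log|s/t-A|\,ds$ causes errors whose sum over $W$ is $O(L+\log t)$. The logarithmic potential $\EE\log|u-A|$ of the arcsine law is $0$ for $|u|\le2$ and $\operatorname{arccosh}(|u|/2)$ otherwise. So the new expression vanishes except at $\prec t^{1/3}$ points, where it is $\prec t^{-1/3}$. Hence $\|\phi^p\|_{TV}\prec L$.

The bound for the maximum follows from the symmetry $\phi^p_{-1-x}=-\phi^p_x$. Finally, $\phi^p-\phi^{\bar p}$ is the convolution of $v$ with $\bar p-p$, so its total variation is $\prec1$.
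\end{proof}

\begin{Prop}\label{prop:long}
For $L\le t^{1/3}$ we have $\Var S_{t,L}\prec t/L$.
\end{Prop}

\begin{proof}
We apply~\eqref{eq:expand} with $q=\bar p$ and $f=\eta-\bar p$. For any $\phi:W\to\mathbb R$ the definition of $k$ gives
\begin{equation}\label{eq:TV}
\sum_{x,y}k(x,y)^2(\phi_x-\phi_y)^2\prec\|\phi\|_{TV}^2 ,
\end{equation}
because $\sum_x(\phi_{x+r}-\phi_x)^2\le|r|\,\|\phi\|_{TV}^2$. By~\eqref{eq:sumrule} the variance of the linear term is $-\frac12\sum\kappa(x,y)(\phi^{\bar p}_x-\phi^{\bar p}_y)^2$ up to a negligible error. It is thus $\prec L^2\le t/L$.

In the quadratic term we may replace $v$ by $\ell=v-v(0)$, since $\sum f_x$ is negligible on the event of Corollary~\ref{cor:window}. The variance of $\sum\ell(x-y)f_xf_y$ is
\[
\sum_{x,y,x',y'}\ell(x-y)\,\ell(x'-y')\,\bigl(\kappa(x,y,x',y')+2\kappa(x,x')\kappa(y,y')\bigr).
\]
As $\ell\prec1$ and $\ell(r)=0$ for $|r|\le L$, the fourth cumulants contribute $\prec t/L$ by~\eqref{eq:cluster}. By~\eqref{eq:sumrule} the rest equals, up to a negligible error,
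\[
\frac12\sum_{x,y,x',y'}\kappa(x,x')\kappa(y,y')\bigl(\ell(x-y)-\ell(x'-y)-\ell(x-y')+\ell(x'-y')\bigr)^2 .
\]
We insert $\kappa(x,x')\prec(x-x')^{-2}+g_x^2g_{x'}^2$ and the same bound for $\kappa(y,y')$. The terms that contain a factor $g^2$ contribute $\prec1$, by~\eqref{eq:TV} and $\sum g_x^2\prec1$.

In the remaining term fix $x$, $i=x'-x$ and $j=y'-y$. The second difference of $\ell$ has $\ell^1$-norm $O(1/L)$, so the sum over $y$ of the absolute value of the bracket is $O(|ij|/L)$. The bracket itself is $\prec1$. The total is therefore $\prec(t/L)\sum_{0<|i|,|j|\le2M}|ij|^{-1}\prec t/L$.
\end{proof}

\part*{Part III: The limit law of the dimension}

We first determine the mean and the variance of $S_t$ under $\PP_t$. In Section~\ref{sec:limit} we combine these results with Part~II and return to partitions of fixed size.

\section{Asymptotics of the mean and the variance}

\begin{Prop}\label{prop:mean}
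With $\fc$ as in~\eqref{eq:const} we have $\EE_tS_t+t^2/2-\fc\,t\prec t^{1/2-\delta}$.
\end{Prop}

\begin{Prop}\label{prop:var}
The limit $V=\lim_{t\to\infty}t^{-1}\Var S_t$ exists and is positive.
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Take $L=1$ in Section~\ref{sec:long}. By~\eqref{eq:expand} and~\eqref{eq:sumrule} we have, up to a negligible error,
\begin{equation}\label{eq:meansplit}
\EE_tS_t=\cE(\bar p)-\sum_{x<y}\kappa(x,y)\log(y-x),
\end{equation}
and Lemma~\ref{le:phi} gives $\cE(\bar p)-\cE(p)\prec1$.

To evaluate $\cE(p)$, let $X=A-A'$ be the difference of two independent copies of $A$, and put $G(u)=\EE\max(X-u,0)$. Then $tG(h/t)=\int P(s+h)(1-P(s))\,ds$. This differs from $\sum_yp_{y+h}(1-p_y)$ by at most the sum of the squared oscillations of $P$ on the intervals $[y,y+1]$, which is $\prec1/t$. Hence, up to an error $\prec1$,
\[
\cE(p)=t\sum_{h\ge1}G(h/t)\log(h/t)-\tfrac12\,tG(0)\log t .
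\]
Here $G(0)=2\int_0^\pi\frac\theta\pi(1-\frac\theta\pi)\sin\theta\,d\theta=8/\pi^2$. The expansion $\log|2\cos\alpha-2\cos\alpha'|=-2\sum_{j\ge1}\cos j\alpha\cos j\alpha'/j$ gives $\EE X^2\log|X|=4$. Since also $\EE X^2=4$,
\[
\int_0^\infty G(u)\log u\,du=\tfrac14\,\EE X^2\log|X|-\tfrac38\,\EE X^2=-\tfrac12 .
\]
The function $F(u)=(G(u)-G(0)\mathbf 1_{u\le1})\log u$ is absolutely continuous and vanishes at $0$ and on $[4,\infty)$. As $G$ is convex and Lipschitz, $F'$ has total variation $\prec1$ on $[1/t,\infty)$, and $\int_0^{1/t}|F'|\prec1/t$. Euler's summation formula thus gives $\sum_hF(h/t)-t\int F\prec1/t$. By Stirling's formula $\sum_{h\le t}\log(h/t)=-t+\frac12\log2\pi t+O(1/t)$. Altogether,
\begin{equation}\label{eq:meanfield}
\cE(p)+\frac{t^2}2-\frac{4t}{\pi^2}\log2\pi\prec1 .
\end{equation}

It remains to compare the sum in~\eqref{eq:meansplit} with
\[
-t\sum_h\gamma_h\log h=\int_{-2t}^{2t}\sum_h\kappa_{\arccos(\xi/2t)}(h)\log h\;d\xi .
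\]
Put $x=\lfloor\xi\rfloor$ and $y=x+h$. By Proposition~\ref{prop:decay} the values of $\xi$ with $\xi\ne2t\cos\theta_\xi$ contribute $\prec t^{1/3}$ to either expression. For the other $\xi$ we drop the index $\xi$ and distinguish three ranges.

If $h\le t^{-\delta}/\omega$, then~\eqref{eq:covdet}, \eqref{eq:limdecay} and Proposition~\ref{prop:local} give $\kappa(x,y)-\kappa_\theta(h)\prec e/h+e^2$, where $e=g^2+h\omega^2\prec1/h$. The sum over $h$ is $\prec g^2+t^{-\delta}\omega$. Since $\int\omega\,d\xi\lesssim\sqrt t$, its integral is $\prec t^{1/2-\delta}$.

Next let $h>t^{1/2+\delta}$, or let $h>t^{-\delta}/\omega$ and $\rho<t^{-2\delta}$. We bound both expressions by Proposition~\ref{prop:decay}. The total is
\[
\prec t^{1/2-\delta}+t^\delta\int_{\rho<t^{-2\delta}}\omega\,d\xi\;\lesssim\;t^{1/2-\delta}+t^{1/2-2\delta}.
\]

In the remaining range Proposition~\ref{prop:middle} applies, and the difference is $\prec t^{1/4+2\delta}$. Together with~\eqref{eq:meansplit} and~\eqref{eq:meanfield} this proves the claim.
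\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
For $T\le t\le2T$ we use~\eqref{eq:split} with $L=\lfloor T^{1/50}\rfloor$. By Propositions~\ref{prop:short}(ii) and~\ref{prop:long}, the oscillation of $(t^{-1}\Var S_t)^{1/2}$ on $[T,2T]$ is $\prec T^{-1/100}$. This is summable over dyadic $T$, so the limit exists.

For the positivity, we give each edge $e=(\lambda\nearrow\Lambda)$ of Young's lattice the weight $w(e)=\PP_t(\Lambda)$, and we write $dF(e)=F(\Lambda)-F(\lambda)$. Note that $N_1$ is the number of removable boxes. By~\eqref{eq:branch} we have $\sum_ew(e)F(\lambda)=t\,\EE_tF$, while $\sum_ew(e)F(\Lambda)=\EE_t(FN_1)$. Therefore
\begin{equation}\label{eq:corner}
\EE_tN_1=\sum_ew(e)=t,\qquad\Cov(F,N_1)=\sum_ew(e)\,dF(e).
\end{equation}
In particular $\Var N_1\le t$, because $dN_1\le1$. Furthermore $w(e)\exp(dS_t(e))=\PP_t(\lambda)$, and the sum of this over all edges is $\EE_t(N_1+1)=t+1$. With $\Psi(s)=\exp(s)-1-s\ge0$ we conclude that
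\[
\Cov(S_t,N_1)=1-\sum_ew(e)\,\Psi(dS_t(e)).
\]
By the Cauchy-Schwarz inequality it suffices to show that the last sum is at least $ct$.

Let $\Lambda$ have removable boxes $a$ and $b$ whose contents differ by $d\le10$. Exactly one hook contains both, and it has length $d+1$. Consider the edges
\[
e_1=(\Lambda-a\nearrow\Lambda),\qquad e_2=(\Lambda-b\nearrow\Lambda),\qquad e_3=(\Lambda-a-b\nearrow\Lambda-b).
\]
Then $dS_t(e_1)-dS_t(e_3)=\log(1-d^{-2})\le-1/100$. If $|dS_t(e_2)|<1/200$, then $w(e_3)\ge\PP_t(\Lambda)/2$. So in every case one of the three edges has $|dS_t|\ge1/200$ and weight at least $\PP_t(\Lambda)/2$. Each edge arises in this way from boundedly many triples $(\Lambda,a,b)$.

On the event of Corollary~\ref{cor:window} all contents lie in an interval of length $2M$, so there are at least $N_1-1-M/5$ such pairs $\{a,b\}$. By~\eqref{eq:corner} their expected number is at least $t/2$, and the claim follows.
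\end{proof}

\section{Gaussian limits for fixed $n$}\label{sec:limit}

\begin{Thm}\label{thm:main}
Let $\lambda$ be distributed according to $\GG_n$, let $\fc$ be given by~\eqref{eq:const}, and let $V>0$ be as in Proposition~\ref{prop:var}. Then
\[
n^{-1/4}\Bigl(\log\dim\lambda-\frac12\log n!+\fc\sqrt n\Bigr)
\]
converges in distribution to the normal law with mean $0$ and variance $V$. Its mean tends to $0$ and its variance tends to $V$.
\end{Thm}

\begin{Thm}\label{thm:hooks}
Under $\GG_n$, any finite number of the variables
\[
n^{-1/4}\bigl(N_h-(8/\pi^2+\gamma_h)\sqrt n\bigr)
\]
converge jointly, with all moments, to a centered Gaussian vector.
\end{Thm}

Three remarks precede the proofs.

{\bf1.} We recall from \cite{CHM} that $I_n\sim2^{-1/2}(n/e)^{n/2}e^{\sqrt n-1/4}$. Theorem~\ref{thm:main} therefore contains the analogue of the Vershik-Kerov conjecture: $-\log\GG_n(\lambda)/\sqrt n$ converges in probability to $1+\fc$.

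{\bf2.} From $C_\theta(1)=1-2\theta/\pi$ and $C_\theta(2)=1-\frac4\pi\sin\theta$ one finds $\gamma_1=1-8/\pi^2$. This agrees with the exact value $\EE_tN_1=t$ in~\eqref{eq:corner}.

{\bf3.} Our proof exhibits $V$ as a limit of the explicit integrals $V_Y$ of Proposition~\ref{prop:short}. We do not have a closed formula for it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\sqrt n$, \ $T=2t/3$ and $L=\lfloor T^{1/50}\rfloor$, and put
\[
Z=\frac{Y_L-\EE_tY_L}{\sqrt t},\qquad Z'=\frac{S_{t,L}-\EE_tS_{t,L}}{\sqrt t}.
\]
We first consider these fixed functions under $\PP_s$ for $|s-t|\le\log^2n$. All estimates are uniform in $s$, and we use the identity $\partial_s\EE_sF=s^{-1}\Cov(F,|\lambda|)$.

We have $S_{t,L}=S_{s,L}+|\lambda|\log(s/t)$ and $\Var|\lambda|\lesssim t^2$. So $\Var Z'\prec1/L$ by Proposition~\ref{prop:long}. The identity and the Cauchy-Schwarz inequality now give $\EE_sZ'\prec L^{-1/2}$. Hence $\EE_sZ'^2\to0$.

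By Proposition~\ref{prop:short}(iii) we have $\EE_sZ\prec L/\sqrt t$. By Propositions~\ref{prop:long} and~\ref{prop:var} the variance of $Z$ tends to $V$. By Proposition~\ref{prop:short}(i) its $r$-th cumulant is $\prec t^{1-r/2}L^r$, which tends to $0$ for $r\ge3$. Thus $\EE_sZ^r$ tends to the $r$-th moment $\mu_r$ of $\mathcal N(0,V)$.

Now restrict the hook sums in $Z$ and $Z'$ to pairs of points in $[-3t,3t]$. This changes their moments negligibly under $\PP_s$, by Corollary~\ref{cor:window}. The same is true under $\GG_n$, since $\PP_t(|\lambda|=n)\asymp1/t$ by the asymptotics of $I_n$. The functions $Z^r-\mu_r$ and $Z'^2$ then become even polynomials in the spins to which Proposition~\ref{prop:depois} applies. We conclude that under $\GG_n$ the moments of $Z$ tend to those of $\mathcal N(0,V)$, and that $Z'\to0$ in $L^2$.

Finally, for $|\lambda|=n$ the hook formula and Stirling's formula give
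\[
\log\dim\lambda=\log n!-\frac n2\log n-S_t=\frac12\log n!-\Bigl(S_t+\frac{t^2}2\Bigr)+O(\log n).
\]
By Proposition~\ref{prop:mean} the variable in the theorem is therefore $Z-Z'+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hooks}]
Let $Y$ be a fixed linear combination of the $N_h$. By Proposition~\ref{prop:short}(ii) and summation over dyadic $T$, the ratio $t^{-1}\Var Y$ converges. The argument just given for $Z$ then applies to $(Y-\EE_tY)/\sqrt t$.

To identify the centering we use Proposition~\ref{prop:local} and $\int(t\rho_\xi^3)^{-1}d\xi\prec t^{1/3}$. They show that, up to an error $\prec t^{1/3}$,
\[
\EE_tN_h=2t\int_0^\pi\Bigl(\frac\theta\pi\Bigl(1-\frac\theta\pi\Bigr)-\kappa_\theta(h)\Bigr)\sin\theta\,d\theta=\Bigl(\frac8{\pi^2}+\gamma_h\Bigr)t .\qedhere
\]
\end{proof}

\appendix
\section{De-Poissonization of functions of exponential type}

Analytic de-Poissonization (\cite{JS}, \cite{BOO}) requires estimates for complex values of the Poisson parameter. For polynomials in the spins these follow from the estimates on the real axis, because by Theorem~\ref{thm:pf} the exponential type is bounded independently of $n$.

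\begin{Prop}\label{prop:depois}
Fix $d$ and $K$. Let $F$ be a real linear combination of products of an even number $\le d$ of spins, whose coefficients have absolute values with sum at most $n^K$. Suppose that $\epsilon\ge1/n$ and that $|\EE_sF|\le\epsilon$ for all real $s$ with $|s-\sqrt n|\le\log^2n$. Then for large $n$ the expectation of $F$ under $\GG_n$ is $O(\epsilon)$, with a constant depending only on $d$ and $K$.
\end{Prop}

\begin{proof}
Put $f(z)=\EE_{\sqrt n+z}F$. By Theorem~\ref{thm:pf} there is a $K'$ such that
\begin{equation}\label{eq:type}
|f(z)|\le n^{K'}e^{2d|\Im z|}\qquad(|z|\le2\sqrt n).
\end{equation}
We claim that $|f(z)|\le\epsilon\,e^{(2d+1)|z|}$ in the same disc. For $|z|\ge\log^2n$ this follows from~\eqref{eq:type}. On the upper half of the disc $|z|\le\log^2n$, the function $f(z)e^{2idz}$ is bounded by $n^{K'}$, and on the diameter it is bounded by $\epsilon$. The harmonic measure of the semicircle seen from $z$ is $O(|z|/\log^2n)$. By the two-constants theorem the function is at most $\epsilon\exp(O(|z|/\log n))$ in absolute value. The lower half is symmetric, so the claim holds.

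By Cauchy's formula the expectation in question is
\[
\frac{n!}{I_n}\int_{-\pi}^{\pi}e^{s+s^2/2}\,s^{-n}f(s-\sqrt n)\,\frac{d\varphi}{2\pi},\qquad s=\sqrt n\,e^{i\varphi}.
\]
Using the asymptotics of $I_n$ we bound it by a constant multiple of
\[
\sqrt n\int_{-\pi}^\pi\exp\bigl(-\sqrt n\,(1-\cos\varphi)-n\sin^2\varphi\bigr)\,|f(s-\sqrt n)|\,d\varphi .
\]
For $|\varphi|\le\pi/2$ the integrand is at most $\epsilon\exp(-cn\varphi^2+(2d+1)\sqrt n\,|\varphi|)$, so this range contributes $O(\epsilon)$. For $|\varphi|>\pi/2$ it is at most $n^{K'}e^{d^2-\sqrt n}$ by~\eqref{eq:type}.
\end{proof}

\end{document}
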